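\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\Min}{\operatorname{Min}}
\newcommand{\Hdg}{\operatorname{Hdg}}
\newcommand{\Cox}{\operatorname{Cox}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Int}{\operatorname{Int}}

\begin{document}

\title{Crystals, tubes and Coxeter elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected reductive group over $\Q_p$. By the work of Cornut and Nicole, the crystals in a $G$-isocrystal lie in tubes around a skeleton, which is the building of its automorphism group. We compute the exact radius of these tubes, for every $G$-isocrystal, every Hodge type and every Weyl-invariant norm. It follows that the optimal constant in the finiteness theorem of Rapoport and Zink is $2\sin(\pi/h)$, where $h$ is a twisted Coxeter number.
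\end{abstract}

\maketitle

\section{Introduction}

The Hodge polygon of a crystal lies below its Newton polygon. We show in this paper that the difference between the two determines exactly how far the crystal can be, in the Bruhat--Tits building, from the locus that Frobenius moves least. The same holds with arbitrary additional structure.

Let $G$ be a connected reductive group over $\Q_p$, let $L$ be the fraction field of the Witt vectors of an algebraically closed field of characteristic $p$, and let $b\in G(L)$. The Frobenius $\F_b=b\sigma$ is an isometry of the extended building $\I(G,L)$. The main theorem of Cornut and Nicole \cite{CN} says that its minimal displacement is the length of the Newton point $\nu$ of $b$, and that the set $\Min(\F_b)$ where this minimum is attained is the building $\I(J_b,\Q_p)$ of the automorphism group of the $G$-isocrystal. This skeleton is the smallest member $\T(\nu)$ of a family of convex tubes
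\[
\T(\mu)=\{x\in\I(G,L):\dd(x,\F_bx)\le\mu\},
\]
where $\dd$ is the vector-valued distance. The crystals of Hodge type $\mu$, which form the affine Deligne--Lusztig set $X_\mu(b)$, lie in $\T(\mu)$.

That such tubes have finite radius goes back to Rapoport and Zink \cite{RZ}. It underlies the finiteness theorems of Hamacher and Viehmann \cite{HV}. Linear bounds for the radius were given by Rousseau \cite{Ro} and, using a theorem of Parreau \cite{Pa}, in \cite{CN}. Answering a question of Rousseau, Ramos-Cuevas \cite{RC} proved an inequality
\begin{equation}\label{eq:RC}
d(x,\F x)^2\ge\min(\F)^2+\delta^2\,d(x,\Min(\F))^2
\end{equation}
for isometries $\F$ of Euclidean buildings. His constant $\delta>0$ is not explicit, and it depends on the direction of the axes of $\F$, hence in our case on $b$. For $p$-divisible groups, the optimal bound on the exponent of an isogeny to a minimal group is due to Lau, Nicole and Vasiu \cite{LNV}. It concerns $\GL_n$, a minuscule $\mu$ and the sup norm.

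Our main result, Theorem~\ref{thm:main}, replaces these estimates by an equality. For every $G$ and $b$, every possible Hodge type $\mu$, and every Weyl-invariant norm $N$ used to measure distances,
\[
\max_{x\in\T(\mu)}d_N\bigl(x,\I(J_b,\Q_p)\bigr)
=\max_{\varphi}\ \min\bigl\{N(\lambda):\lambda-\varphi\lambda\ge\mu-\nu\bigr\},
\]
where $\varphi$ runs through the twisted Coxeter elements. In particular the radius depends only on $\mu-\nu$. The same formula gives the distance from any tube to any other. If $G$ is unramified and $X_\mu(b)$ is not empty, the maximum is attained at a crystal, so this is also the radius of $X_\mu(b)$. For a split group and the Euclidean norm, write $\mu-\nu=\sum m_aa^\vee$ in terms of the simple coroots, and choose signs $\epsilon_a$ that alternate along the Dynkin diagram. The radius is then the length of the shortest vector $\lambda$ with $\epsilon_a\langle a,\lambda\rangle\ge m_a$ for all simple roots $a$.

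The upper bound holds for every automorphism of a complete Euclidean building. It yields \eqref{eq:RC} with $\delta=2\sin(\pi/h)$, where $h$ is a twisted Coxeter number. This constant does not depend on the axes, and it is the best possible for each single $\F_b$. We determine the size of the tubes only. The combinatorial structure of their cross-sections, asked for in \cite{CN}, is not described here.

The upper bound comes from a descent towards the skeleton, based on Ekeland's variational principle \cite{Ek}. The speed of descent at a point is governed by an element of the twisted Weyl group, and Coxeter elements give the slowest descent. The extremal points are found in a version of Steinberg's cross-section \cite{St}. The use of this cross-section as a model for Newton strata, and to prove the converse of Mazur's inequality, is due to Nie \cite{Ni}. For the vector-valued distance in the study of isocrystals we follow \cite{CN,Co1,Co2}.

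\section{Coxeter elements}\label{sec:cox}

\subsection{~}\label{sub:notation}

Let $V$ be a Euclidean vector space, with scalar product $(\cdot,\cdot)$ and norm $\|\cdot\|$. Let $W$ be a finite reflection group on $V$, possibly with non-zero fixed vectors, and let $C$ be a closed chamber. By a \emph{root} we mean a unit vector normal to a reflection hyperplane, so that $s_\alpha v=v-2(\alpha,v)\alpha$. Let $\Delta$ be the set of simple roots and $(\omega_\alpha)_{\alpha\in\Delta}$ the dual basis of the span of $\Delta$. Recall that $(\omega_\alpha,\omega_\beta)\ge0$. The dominance order is given by
\[
v\le v'\iff v'-v\in{\textstyle\sum_{\alpha\in\Delta}}\R_+\alpha\iff(\zeta,v)\le(\zeta,v')\ \text{ for all }\zeta\in C.
\]
We write $v^+$ for the point of $Wv\cap C$, so that $wv\le v^+$ for all $w\in W$. For $\mu\in C$ we put
\[
C_\mu=\{\zeta\in C:(\alpha,\zeta)=0\text{ for all }\alpha\in\Delta\text{ with }(\alpha,\mu)=0\}.
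\]

\subsection{~}

Let $\sigma$ be an orthogonal transformation of finite order with $\sigma C=C$. It permutes $\Delta$ and normalizes $W$. Let $V_0$ be the subspace fixed by $W$ and $\sigma$, and let $V_1$ be its orthogonal complement, which contains $\Delta$. We write $v^\diamond$ for the average of the $\sigma$-orbit of $v$, and we put $\omega_O=\sum_{\alpha\in O}\omega_\alpha$ for a $\sigma$-orbit $O\subset\Delta$. Then
\begin{equation}\label{eq:diamond}
v^\diamond\ge0\iff v\in V_1\text{ and }(\omega_O,v)\ge0\text{ for all }O.
\end{equation}

A (twisted) \emph{Coxeter element} is a product $\varphi=s_1\cdots s_r\sigma$, where $s_j=s_{\alpha_j}$, $\alpha_j\in O_j$, and $O_1,\dots,O_r$ are the $\sigma$-orbits in $\Delta$, listed in any order. These elements form a finite set $\Cox\subset W\sigma$. The next lemma is classical, cf.\ \cite[\S7]{Sp}.

\begin{lem}\label{lem:cox}
Let $\varphi=s_1\cdots s_r\sigma\in\Cox$ and $a\in V$. Put $a_r=\sigma a$ and $a_{j-1}=s_ja_j$, so that $a_0=\varphi a$. Then
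\[
(\omega_{O_j},\varphi a-a)=2(\alpha_j,a_{j-1}).
\]
The kernel of $1-\varphi$ is $V_0$ and its image is $V_1$.
\end{lem}

\begin{proof}
We have $a_{j-1}-a_j=2(\alpha_j,a_{j-1})\alpha_j$. The sum of these vectors is $\varphi a-\sigma a$, and pairing it with the $\sigma$-invariant vector $\omega_{O_j}$ gives the formula. If $\varphi a=a$, all the $a_j$ are therefore equal. Then $a$ is fixed by $\sigma$ and by the $s_j$, hence by $W$. This gives the kernel, and the image is its orthogonal complement.
\end{proof}

\subsection{~}

A \emph{gauge} is a $W$-invariant, convex and positively homogeneous function $N:V\to\R_+$ that vanishes only at $0$. We do not require $N(-v)=N(v)$, nor invariance under $\sigma$. The dual gauge is $N^*(v)=\max\{(v,\lambda):N(\lambda)\le1\}$. For $\gamma\in V_1$ and $\varphi\in\Cox$ we define
\begin{equation}\label{eq:rho}
\rho_{N,\varphi}(\gamma)=\min\{N(\lambda):\lambda\in V,\ \lambda-\varphi\lambda\ge\gamma\},
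\qquad
\rho_N(\gamma)=\max_{\varphi\in\Cox}\rho_{N,\varphi}(\gamma).
\end{equation}
These functions are finite by Lemma~\ref{lem:cox}. They are convex and positively homogeneous, hence Lipschitz. They are non-decreasing for $\le$, and they vanish exactly when $\gamma\le0$. For $R\ge0$ we have
\begin{equation}\label{eq:dual}
\rho_{N,\varphi}(\gamma)\le R\iff(\zeta,\gamma)\le R\,N^*(\zeta-\varphi^{-1}\zeta)\ \text{ for all }\zeta\in C.
\end{equation}
Indeed, the left side says that $\gamma$ belongs to the closed convex set $(1-\varphi)\{N\le R\}-\sum_{\alpha\in\Delta}\R_+\alpha$. The support function of this set is $R\,N^*(\zeta-\varphi^{-1}\zeta)$ on $C$ and $+\infty$ elsewhere.

\subsection{~}

The following lemma compares an arbitrary element of $W\sigma$ with the Coxeter elements.

\begin{lem}\label{lem:key}
Let $\varphi\in W\sigma$ and $\zeta\in C$. There is a vector $\zeta_0\in C$, fixed by $\varphi$ and by $\sigma$, such that $\zeta-\zeta_0\in C$ and
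\[
(\zeta-\zeta_0,\gamma)\le\rho_N(\gamma)\,N^*(\zeta-\varphi^{-1}\zeta)\qquad\text{for all }\gamma\in V_1.
\]
\end{lem}

\begin{proof}
We first recall why, for $\xi,\xi'\in C$, the function $w\mapsto N^*(\xi-w\xi')$ is non-decreasing for the Bruhat order. Let $\beta$ be a positive root with $w<s_\beta w$, so that $w^{-1}\beta$ is positive. Then $q=(\beta,\xi)$ and $q'=(\beta,w\xi')$ are non-negative. The vectors $v=\xi-w\xi'$ and $v'=\xi-s_\beta w\xi'$ have the same projection to $\beta^\perp$, and their components along $\beta$ are $q-q'$ and $q+q'$. So $v$ lies on the segment $[s_\beta v',v']$, and $N^*(v)\le N^*(v')$.

Write $\varphi^{-1}=u\sigma^{-1}$ with $u\in W$, and fix a reduced word for $u$. Call an orbit $O\subset\Delta$ \emph{used} if some $s_\alpha$ with $\alpha\in O$ occurs in this word. Put
\[
\zeta_0=\sum_{O\text{ unused}}\ \min_{\alpha\in O}(\alpha,\zeta)\cdot\omega_O,\qquad\xi=\zeta-\zeta_0,\qquad\xi'=\sigma^{-1}\xi.
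\]
These three vectors lie in $C$, and $\zeta_0$ is fixed by $\sigma$ and $u$. Thus $\zeta-\varphi^{-1}\zeta=\xi-u\xi'$.

Let $c'$ be a subword of our word with exactly one letter from each used orbit. Then $c'\le u$ in the Bruhat order. Every unused orbit contains a root orthogonal to $\xi'$. Choose one in each, and let $c''$ be the product of the corresponding reflections. Then $\psi=\sigma(c'c'')^{-1}$ belongs to $\Cox$ and $\psi^{-1}\xi=c'\xi'$. By \eqref{eq:dual},
\[
(\xi,\gamma)\le\rho_{N,\psi}(\gamma)\,N^*(\xi-c'\xi')\le\rho_N(\gamma)\,N^*(\xi-u\xi').\qedhere
\]
\end{proof}

\subsection{~}\label{sub:h}

Write $\rho$ for $\rho_N$ when $N$ is the Euclidean norm. Suppose that $V_1\neq0$, and let $h\ge2$ be the largest multiplicative order of an eigenvalue of an element of $\Cox$. If $\sigma=1$, this is the largest of the Coxeter numbers of the irreducible factors of $W$.

\begin{prop}\label{prop:eucl}
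Let $\gamma\in V_1$.
\begin{enumerate}
\item We have $2\sin(\pi/h)\,\rho(\gamma)\le\|\gamma\|$. If $W$ and $\sigma$ preserve a lattice of $V$, equality holds for some non-zero $\gamma\in C\cap V_1$.
\item Suppose that $\sigma=1$. Choose signs $\epsilon_\alpha$ ($\alpha\in\Delta$) that are opposite at adjacent vertices of the Coxeter graph. Then
\[
\rho(\gamma)=\min\bigl\{\|\lambda\|:2\epsilon_\alpha(\alpha,\lambda)\ge(\omega_\alpha,\gamma)\text{ for all }\alpha\in\Delta\bigr\}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
(1) The eigenvalues of a Coxeter element $\psi$ on $V_1$ are roots of unity different from $1$, of order at most $h$. So $\|\lambda-\psi\lambda\|\ge2\sin(\pi/h)\|\lambda\|$ on $V_1$. Solving $\lambda-\psi\lambda=\gamma$ in $V_1$ gives the inequality.

If a lattice is preserved, some $\psi\in\Cox$ has the eigenvalue $e^{2\pi i/h}$. Then some non-zero $v\in V_1$ satisfies $\|v-\psi^{-1}v\|=2\sin(\pi/h)\|v\|$. Write $v^+=wv$, and apply Lemma~\ref{lem:key} with $\varphi=w\psi w^{-1}$ and $\zeta=\gamma=v^+$. The vector $\zeta_0$ is fixed by $\varphi$, so it lies in $V_0$. We get $\|\gamma\|^2\le\rho(\gamma)\cdot2\sin(\pi/h)\|\gamma\|$, as required.

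(2) Let $\varphi=s_1\cdots s_r$ and $\beta_j=s_1\cdots s_{j-1}\alpha_j$, so that $(1-\varphi)\omega_{\alpha_j}=2\beta_j$. Apply $s_{j-1},\dots,s_1$ successively to $\alpha_j$. Since distinct simple roots have non-positive scalar products, we find
\[
\beta_j\ge\alpha_j+{\textstyle\sum_{i<j}}\,2|(\alpha_i,\alpha_j)|\,\alpha_i .
\]
Equality holds for all $j$ when $\varphi=c_+c_-$, where $c_\pm$ is the product of the commuting reflections $s_\alpha$ with $\epsilon_\alpha=\pm1$. For $\zeta\in C$ and $z_j=(\alpha_j,\zeta)$ it follows that
\[
\|\zeta-\varphi^{-1}\zeta\|^2=2(\zeta,\zeta-\varphi\zeta)=4\sum_jz_j(\zeta,\beta_j)\ge4\sum_{i,j}|(\alpha_i,\alpha_j)|z_iz_j,
\]
with equality for $c_+c_-$. By \eqref{eq:dual}, the maximum in \eqref{eq:rho} is attained at $c_+c_-$. It remains to note that $(1-c_+c_-)(c_-\lambda)=c_-\lambda-c_+\lambda=\sum_\alpha2\epsilon_\alpha(\alpha,\lambda)\alpha$.
\end{proof}

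\section{Buildings}

\subsection{~}

Let $(\I,d)$ be a metrically complete Euclidean building modelled on $(V,W)$, not necessarily discrete. It is a CAT(0) space with a family of isometric embeddings $f:V\to\I$, the \emph{charts}, whose images are the apartments. We take this family to be stable under composition with $V\rtimes W$. A germ of Weyl chamber is the germ of some $f(C)$ at its tip $f(0)$. We use the following standard properties, for which see \cite[\S\S1--2]{Pa} and \cite[\S4]{KL}.
\begin{itemize}
\item[(B1)] Any two germs of Weyl chambers, with arbitrary tips, lie in a common apartment.
\item[(B2)] For two charts $f$ and $f'$, the set $f^{-1}(f'(V))$ is an intersection of half-spaces $\{(\beta,\cdot)\ge k\}$ with $\beta$ a root. On this set, $f'^{-1}\circ f$ agrees with an element of $V\rtimes W$.
\end{itemize}
Geodesics are parametrized with constant speed, possibly zero.

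\subsection{~}

The vector-valued distance is defined by $\dd(f(v),f(v'))=(v'-v)^+$. For points $x,y,z$ and geodesics $c,c':[0,1]\to\I$, it satisfies
\begin{gather}
\dd(x,z)\le\dd(x,y)+\dd(y,z),\label{eq:tri}\\
\dd(c(t),c'(t))\le(1-t)\,\dd(c(0),c'(0))+t\,\dd(c(1),c'(1)).\label{eq:conv}
\end{gather}
These facts are known, cf.\ \cite[\S5.2]{Co2}, and the proof is short. By (B1) and compactness, $[y,z]$ can be cut into finitely many segments $[y_i,y_{i+1}]$, each lying in an apartment with $x$. Adding the inequalities $\dd(x,y_{i+1})\le\dd(x,y_i)+\dd(y_i,y_{i+1})$ gives \eqref{eq:tri}, and hence the continuity of $\dd$. The vector-valued distance from the midpoint of $[x,y_i]$ to that of $[x,y_{i+1}]$ is $\frac12\dd(y_i,y_{i+1})$. So the one from the midpoint of $[x,y]$ to that of $[x,z]$ is at most $\frac12\dd(y,z)$. Applying this twice gives \eqref{eq:conv} for $t=\frac12$, and the general case follows by continuity.

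For a gauge $N$ we put
\[
d_N(x,y)=N(\dd(x,y)),\qquad d_N(x,Y)=\inf_{y\in Y}d_N(x,y).
\]
For $v\in C$ we have $N(v)=\max\{(\zeta,v):\zeta\in C,\ N^*(\zeta)\le1\}$, so $N$ is non-decreasing on $C$. Hence $d_N$ satisfies the triangle inequality. It is continuous, and it lies between two positive multiples of $d$.

\subsection{Isometries}

An \emph{automorphism of type $\sigma$} is an isometry $\F$ of $\I$ such that $f\mapsto\F\circ f\circ\sigma^{-1}$ permutes the charts. Then $\dd(\F x,\F y)=\sigma\dd(x,y)$. Let $\min(\F)$ be the infimum of $d(x,\F x)$. The set $\Min(\F)$ where it is attained is not empty \cite[\S4]{Pa}. It is the set of fixed points of $\F$ if there are any, and otherwise the union of the lines translated by $\F$ \cite[II.6.8]{BH}. We define the \emph{Hodge vector} of a point $x$ by
\[
\Hdg(x)=\dd(x,\F x)\in C.
\]

Let $y\in\Min(\F)$ and $\nu=\Hdg(y)$. The points $\F^ny$ are equally spaced on a geodesic, so $\sigma\nu=\nu$ and $\dd(y,\F^ny)=n\nu$. By \eqref{eq:tri},
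\[
n\nu\le\dd(y,x)+{\textstyle\sum_{i=0}^{n-1}}\sigma^i\Hdg(x)+\sigma^n\dd(x,y).
\]
Dividing by $n$ and passing to the limit gives Mazur's inequality $\nu\le\Hdg(x)^\diamond$, cf.\ \cite{CN}. In particular $\nu$ does not depend on $y$. We call it the \emph{Newton vector} of $\F$.

A vector $\mu$ is \emph{admissible} if $\mu\in C$ and $\nu\le\mu^\diamond$. All Hodge vectors are admissible, and all admissible vectors lie in $\nu+V_1$ by \eqref{eq:diamond}. For admissible $\mu$, the \emph{tube}
\[
\T(\mu)=\{x\in\I:\Hdg(x)\le\mu\}
\]
is closed, and it is convex by \eqref{eq:conv}. Since the Euclidean norm is non-decreasing on $C$, we have $\T(\nu)=\Min(\F)$.

The next proposition describes the first variation of the Hodge vector. Its second assertion is a numerical analogue of the Hodge--Newton decomposition.

\begin{prop}\label{prop:local}
Let $x\in\I$ and $\mu=\Hdg(x)$. There are an element $\varphi\in W\sigma$ and a chart $g$ with $g(0)=x$ that have the following properties.
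\begin{enumerate}
\item For every $\lambda\in V$ there is an $\eta\in V$ such that $\Hdg(g(t\lambda))=(\mu+t\eta)^+$ for small $t\ge0$, and
\[
(\zeta,\eta)=-(\zeta-\varphi^{-1}\zeta,\lambda)\qquad\text{for all }\zeta\in C_\mu.
\]
\item If $\zeta\in C_\mu$ is fixed by $\varphi$, then $(\zeta,\mu)\le(\zeta,\nu)$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose a chart $f$ with $f(0)=x$ and $f(\mu)=\F x$. Then $f^-(v)=\F^{-1}f(\mu+\sigma v)$ is also a chart, and $f^-(0)=x$. By (B1) and (B2), there are a chart $g$ and a $u\in W$ such that $f(v)=g(v)$ and $f^-(-v)=g(-uv)$ for all small $v\in C$. Put $\varphi=\sigma u^{-1}$. For $\zeta\in C_\mu$ and small $t\ge0$ we obtain two geodesics issuing from $x$,
\[
c^+(t)=f(t\zeta)=g(t\zeta),\qquad c^-(t)=\F^{-1}f(\mu-t\zeta)=g(-t\varphi^{-1}\zeta).
\]
For two geodesics with the same origin, let $\langle\cdot,\cdot\rangle$ be the product of their speeds and of the cosine of their angle. If both start inside one apartment, this is the scalar product of their velocities.

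Let $c$ be any geodesic issuing from $x$. By (B1), the image of some chart $f'$ contains initial segments of both $c$ and $\F c$. We may assume that $f'(0)=x$ and $f'(\mu)=\F x$. Write $c(t)=f'(ta)$ and $\F c(t)=f'(\mu+ta')$ for small $t$, and put $\eta=a'-a$. Then
\[
\Hdg(c(t))=(\mu+t\eta)^+ .
\]
The charts $f$ and $f'$ agree on $C\cap(\mu-C)$. Indeed, for $v$ in this set and any root $\beta$, the number $(\beta,v)$ lies between $0$ and $(\beta,\mu)$, so $f(v)\in f'(V)$ by (B2). Moreover the transition map fixes $0$ and $\mu$, so it is a product of simple reflections fixing $\mu$, and these fix $v$.

For small $t$, both $t\zeta$ and $\mu-t\zeta$ lie in $C\cap(\mu-C)$. Computing in the chart $f'$, we get $\langle c,c^+\rangle=(a,\zeta)$ and $\langle c,c^-\rangle=\langle\F c,\F c^-\rangle=-(a',\zeta)$. Hence
\begin{equation}\label{eq:var}
(\zeta,\eta)=-\langle c,c^+\rangle-\langle c,c^-\rangle .
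\end{equation}
For $c(t)=g(t\lambda)$ the right side can be computed in the chart $g$, and this proves (1).

Suppose now that $\varphi\zeta=\zeta\ne0$. Then $c^+$ and $c^-$ have the same speed and make an angle $\pi$. By the triangle inequality for angles, \eqref{eq:var} is non-negative for every $c$. Take for $c:[0,1]\to\I$ a geodesic from $x$ to a point of $\Min(\F)$. For small $t>0$, \eqref{eq:conv} gives
\[
(\zeta,\mu)\le(\zeta,\mu+t\eta)\le(\zeta,\Hdg(c(t)))\le(1-t)(\zeta,\mu)+t(\zeta,\nu),
\]
which proves (2).
\end{proof}

\subsection{Isocrystals}\label{sub:iso}

Let $G$ and $L$ be as in the introduction. Give the extended building $\I(G,L)$ a Euclidean metric that is invariant under $G(L)$ and under the Frobenius of $L$. It is a complete Euclidean building modelled on $V=X_*(S)\otimes\R$ and the relative Weyl group $W$, where $S$ is a maximal split torus of $G_L$. We fix signs so that $\lambda(p)$ translates the apartment of $S$ by $\lambda$, for $\lambda\in X_*(S)$. The group $G(L)$ acts by automorphisms of type $1$. We write $\sigma$ both for the Frobenius and for its type, which preserves $X_*(S)$. Thus $\F_b=b\sigma$ has type $\sigma$ for every $b\in G(L)$.

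Let $J_b$ be the automorphism group of the $G$-isocrystal defined by $b$. It is a $\Q_p$-form of a Levi subgroup of $G_L$, with Frobenius $\Int(b)\circ\sigma$. Let $\kappa_G$ be the Kottwitz homomorphism from $G(L)$ to the Galois coinvariants of $\pi_1(G)$. It is constant on $\sigma$-conjugacy classes. It is trivial on root groups, since these lift to the simply connected cover of the derived group. We use two known results.
\begin{itemize}
\item[(CN)] The Newton vector $\nu$ of $\F_b$ is the dominant Newton point of $b$, and $\Min(\F_b)$ is identified $J_b(\Q_p)$-equivariantly with $\I(J_b,\Q_p)$. This is the main theorem of \cite{CN}, together with the formula $\F_bx=x+\nu_b$ on $\Min(\F_b)$ established in its proof.
\item[(K)] Two elements of $G(L)$ with the same Newton point and the same image under $\kappa_G$ are $\sigma$-conjugate \cite[4.13]{Ko}. See \cite[\S1]{RR} for the independence of the residue field.
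\end{itemize}

Suppose that $G$ is reductive over $\Z_p$, and let $x_\star\in\I(G,\Q_p)$ be a corresponding hyperspecial point. The orbit $\X=G(L)x_\star$ is identified with $G(L)/K$, where $K=G(\mathcal{O}_L)$. For $\mu\in X_*(S)\cap C$, the set of crystals of type $\mu$ is
\[
X_\mu(b)=\{gK:g^{-1}b\sigma(g)\in K\mu(p)K\}=\{x\in\X:\Hdg(x)=\mu\}.
\]
If it is not empty, then $\mu$ is admissible and its class in $\pi_1(G)_\sigma$ is $\kappa_G(b)$.

\subsection{The main theorem}

Recall that $\rho_N$ is defined by \eqref{eq:rho}. It depends only on $(V,W,C,\sigma)$ and $N$.

\begin{thm}\label{thm:main}
Let $\F$ be an automorphism of type $\sigma$ of a complete Euclidean building, with Newton vector $\nu$. Let $\mu$ and $\mu'$ be admissible vectors and let $N$ be a gauge.
\begin{enumerate}
\item The tube $\T(\mu')$ is not empty, and
\[
d_N(x,\T(\mu'))\le\rho_N(\mu-\mu')\qquad\text{for all }x\in\T(\mu).
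\]
\item Let $\F=\F_b$, for any connected reductive group $G$ over $\Q_p$ and any $b\in G(L)$. Then equality holds at some point $x$ with $\Hdg(x)=\mu$. In particular,
\[
\max_{x\in\T(\mu)}d_N\bigl(x,\I(J_b,\Q_p)\bigr)=\rho_N(\mu-\nu).
\]
\item If moreover $G$ is reductive over $\Z_p$ and $\mu$ is a cocharacter of class $\kappa_G(b)$ in $\pi_1(G)_\sigma$, then equality holds at some point of $X_\mu(b)$.
\end{enumerate}
\end{thm}

\begin{proof}
We begin with the upper bound. Extend $\rho_N$ to $V$ by composing it with the orthogonal projection onto $V_1$. It is still non-decreasing, so
\[
\Psi(v):=\rho_N(v^+-\mu')=\max_{w\in W}\rho_N(wv-\mu').
\]
Thus $\Psi$ is a non-negative, $W$-invariant, convex Lipschitz function with $\Psi(\mu')=0$. The function $E=\Psi\circ\Hdg$ is continuous on $\I$. Since $\Hdg(x)-\mu'\in V_1$ for all $x$, the zero set of $E$ is $\T(\mu')$.

\begin{lem}\label{lem:descent}
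Let $x\in\I$, $0<\theta<1$ and $\varepsilon>0$. There is a point $x'\in\I$ with
\[
\theta\,d_N(x,x')\le E(x)-E(x')+\varepsilon\qquad\text{and}\qquad E(x')\le\frac{\varepsilon}{1-\theta}.
\]
\end{lem}

\begin{proof}
Convolve $\Psi$ with a smooth radial probability density of small support. This gives a smooth, convex, $W$-invariant function $\Psi_\varepsilon$ with $\Psi\le\Psi_\varepsilon\le\Psi+\varepsilon$. Put $E_\varepsilon=\Psi_\varepsilon\circ\Hdg$ and
\[
Z(y)=\{z\in\I:\theta\,d_N(y,z)\le E_\varepsilon(y)-E_\varepsilon(z)\}.
\]
Ekeland's argument \cite{Ek} provides an $x'\in Z(x)$ with $Z(x')=\{x'\}$. We recall it because $d_N$ need not be symmetric. The set $Z(y)$ is closed, contains $y$, and contains $Z(z)$ for each of its points $z$. Starting from $y_0=x$, choose $y_{n+1}\in Z(y_n)$ at which $E_\varepsilon$ is within $2^{-n}$ of its infimum on $Z(y_n)$. The sets $Z(y_n)$ decrease and their diameters tend to $0$. Their unique common point is the required $x'$.

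The first inequality of the lemma follows from $x'\in Z(x)$. For the second, put $\mu_1=\Hdg(x')$ and let $\zeta$ be the gradient of $\Psi_\varepsilon$ at $\mu_1$. We claim that $\zeta\in C_{\mu_1}$. Let $\alpha\in\Delta$. If $(\alpha,\mu_1)=0$, then $s_\alpha\zeta=\zeta$ by invariance. If $(\alpha,\mu_1)>0$, then $(\alpha,\zeta)\ge0$, because convexity gives
\[
0=\Psi_\varepsilon(s_\alpha\mu_1)-\Psi_\varepsilon(\mu_1)\ge-2(\alpha,\mu_1)(\alpha,\zeta).
\]

Let $\varphi$ and $g$ be given by Proposition~\ref{prop:local} at the point $x'$. Since $Z(x')=\{x'\}$, we have $E_\varepsilon(g(t\lambda))\ge E_\varepsilon(x')-\theta tN(\lambda)$ for all $\lambda\in V$ and $t\ge0$. Differentiating at $t=0$ with the help of Proposition~\ref{prop:local}(1) gives $(\zeta-\varphi^{-1}\zeta,\lambda)\le\theta N(\lambda)$. In other words,
\[
N^*(\zeta-\varphi^{-1}\zeta)\le\theta .
\]
Let $\zeta_0$ be given by Lemma~\ref{lem:key}. It lies in $C_{\mu_1}$, because $\zeta_0$ and $\zeta-\zeta_0$ both lie in $C$. It is fixed by $\varphi$ and $\sigma$. So Proposition~\ref{prop:local}(2) and the admissibility of $\mu'$ give $(\zeta_0,\mu_1)\le(\zeta_0,\nu)\le(\zeta_0,\mu')$. Therefore
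\begin{align*}
E(x')-\varepsilon&\le\Psi_\varepsilon(\mu_1)-\Psi_\varepsilon(\mu')\le(\zeta,\mu_1-\mu')\\
&\le(\zeta-\zeta_0,\mu_1-\mu')\le\theta\,\rho_N(\mu_1-\mu')=\theta\,E(x'),
\end{align*}
which is the second inequality.
\end{proof}

Start from any point $x_0=x$ and apply the lemma repeatedly, with $2^{-n}\varepsilon$ at the $n$-th step. We obtain points $x_n$ with $E(x_n)\to0$ and $\theta\sum_nd_N(x_n,x_{n+1})\le E(x)+\varepsilon$. They converge to a point $y\in\T(\mu')$ with $\theta\,d_N(x,y)\le E(x)+\varepsilon$. Letting $\theta\to1$ and $\varepsilon\to0$, we find
\[
d_N(x,\T(\mu'))\le E(x)=\rho_N(\Hdg(x)-\mu').
\]
Since $\rho_N$ is non-decreasing, this proves (1).

From now on $\F=\F_b$. The next lemma shows that, whatever $b$ is, $\F$ acts on a full-dimensional cone as an affine map whose linear part is any prescribed Coxeter element.

\begin{lem}\label{lem:chart}
For every $\varphi\in\Cox$ there is a chart $f$ of $\I(G,L)$ such that
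\[
\F f(a)=f(\nu+\varphi a)\qquad\text{whenever}\quad(\varphi a-a)^\diamond\ge0.
\]
Under the hypotheses of \textup{(3)}, one can choose $f$ so that $f(a)\in\X$ for some $a$ with $\varphi a-a=\mu-\nu$.
\end{lem}

\begin{proof}
We construct an element $b'$ for which the formula holds, and then show that it is $\sigma$-conjugate to $b$.

\emph{An apartment.} The group $J_b$ contains a $\Q_p$-torus that becomes a maximal split torus over $L$ \cite[5.1.12]{BT2}. This gives a maximal split torus of $G_L$ that is stable under $\Int(b)\circ\sigma$, hence an $\F$-stable apartment $A$. It contains a point $y$ of $\Min(\F)$ by \cite[II.6.2]{BH}. Identify $A$ with $V$ by a chart in which $\F y=y+\nu$. The linear part of $\F|_A$ fixes $\nu$. It therefore lies in $W_\nu\sigma$, where $W_\nu$ is generated by the reflections in the $\sigma$-stable set $\Delta_\nu=\Delta\cap\nu^\perp$.

For a root $\alpha$, let $U_\alpha\subset G(L)$ be the root group whose non-trivial elements fix half-apartments $\{(\alpha,\cdot)\ge k\}$ of $A$. Let $H$ be a wall of $A$ orthogonal to $\alpha$. There are elements $u,u'\in U_\alpha$ whose fixed half-apartment is bounded by $H$, and an element $v\in U_{-\alpha}$, such that
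\begin{equation}\label{eq:m}
m=u^{-1}vu'
\end{equation}
stabilizes $A$ and acts on it as the reflection in $H$. Moreover $mU_\beta m^{-1}=U_{s_\alpha\beta}$ for all roots $\beta$. See \cite[1.4, 2.1]{Ti} and \cite[6.1--6.2]{BT1}.

Multiplying $\F$ on the left by such elements $m$, with $\alpha\in\Delta_\nu$, we obtain an element $\tau_0\in G(L)\sigma$ that stabilizes $A$ and has linear part $\sigma$. Write $\varphi=s_1\cdots s_r\sigma$. For each $j$ choose any wall $H_j$ orthogonal to $\alpha_j$, and write $m_j=u_j^{-1}v_ju_j'$ as in \eqref{eq:m}. Put $B=\{j:(\alpha_j,\nu)>0\}$ and
\[
g_j=\begin{cases}m_j&\text{if }j\notin B,\\ u_jm_j=v_ju'_j&\text{if }j\in B,\end{cases}
\qquad\tau=m_1\cdots m_r\tau_0,\qquad\F'=g_1\cdots g_r\tau_0 .
\]
Then $\tau$ stabilizes $A$ and has linear part $\varphi$. Both $\tau$ and $\F'$ differ from $\F$ by products of elements of root groups. In particular $\F'=\F_{b'}$ with $\kappa_G(b')=\kappa_G(b)$.

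\emph{An origin.} Let $\tau'$ be obtained from $\tau$ by deleting the $m_j$ with $j\in B$. Its linear part $\varphi'$ is a Coxeter element for $(W_\nu,\sigma)$. On $A$, it differs from $\F$ by reflections along roots in $\Delta_\nu$. So $\tau'y-y-\nu$ lies in the span of $\Delta_\nu$, which is contained in the image of $1-\varphi'$ by Lemma~\ref{lem:cox}. Hence there is a point $o\in A$ with $\tau'o=o+\nu$. Define
\[
o_r=\tau_0o,\qquad o_{j-1}=m_jo_j\quad(j\notin B),\qquad o_{j-1}=o_j\quad(j\in B),
\]
so that $o_0=o+\nu$. The vectors $\omega_{O_j}$ with $j\in B$ are fixed by $W_\nu$ and $\sigma$. Adding a linear combination of them to $o$ preserves the equation $\tau'o=o+\nu$ and translates all the $o_j$ by the same vector. Since $(\alpha_i,\omega_{O_j})$ is $1$ for $i=j$ and $0$ otherwise, we can arrange that $o_j\in H_j$ for all $j\in B$. Then $o_{j-1}=m_jo_j$ for every $j$, and $\tau o=o+\nu$.

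Let $a\in V$ satisfy $(\varphi a-a)^\diamond\ge0$. In the notation of Lemma~\ref{lem:cox},
\[
m_j\cdots m_r\tau_0(o+a)=o_{j-1}+a_{j-1}\qquad\text{and}\qquad(\alpha_j,a_{j-1})\ge0 .
\]
For $j\in B$ this point is fixed by $u_j$, because $o_{j-1}\in H_j$. It follows that
\begin{equation}\label{eq:cone}
\F'(o+a)=\tau(o+a)=o+\nu+\varphi a .
\end{equation}

\emph{The Newton point of $b'$.} Let $\mathcal{U}_j$ be the group generated by the $U_{-\beta}$, where $\beta$ runs through the roots in the span of $\alpha_{j+1},\dots,\alpha_r$ with $(\beta,\nu)>0$. These roots are positive. We claim that there are elements $n_j\in\mathcal{U}_j$ with
\[
g_{j+1}\cdots g_r\tau_0(o+t\nu)=n_j(o_j+t\nu)\qquad\text{for all }t\ge0 .
\]
This holds with $n_r=1$. Suppose that it holds for some $j\ge1$. If $j\notin B$, then $s_j$ fixes $\nu$, and we take $n_{j-1}=m_jn_jm_j^{-1}$. If $j\in B$, then $u_j'$ fixes $o_j+t\nu$. It also commutes with $\mathcal{U}_j$. Indeed, for $\beta$ as above, a combination of $\alpha_j$ and $-\beta$ with positive coefficients has coordinates of both signs in the basis $\Delta$, so it is not a root. We may therefore take $n_{j-1}=v_jn_j$. This proves the claim.

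Thus $\F'(o+t\nu)=n_0(o+(t+1)\nu)$ for $t\ge0$. By \eqref{eq:cone} we have $\F'o=o+\nu$, so $n_0$ fixes $o+\nu$. As an element of $\mathcal{U}_0$ it also fixes $o-t\nu$ for large $t$, and so it fixes $o$. Hence $o$, $\F'o$ and $\F'^2o$ are the images under $n_0$ of $o$, $o+\nu$ and $o+2\nu$. If $\nu\ne0$, the translates of $[o,\F'o]$ under the powers of $\F'$ therefore form a local geodesic, hence a line, which is translated by $\F'$. If $\nu=0$, then $o$ is fixed. In both cases $o\in\Min(\F')$, and the Newton vector of $\F'$ is $\nu$.

By (CN) and (K), we have $\F'=g\F g^{-1}$ for some $g\in G(L)$. By \eqref{eq:cone}, the chart $f(a)=g^{-1}(o+a)$ has the required property.

\emph{Crystals.} Under the hypotheses of (3) we use the freedom in the choice of the walls $H_j$. The group $G_L$ is now split. Put $Y=X_*(S)$, let $Q\subset Y$ be the coroot lattice, and let $Q_0$ be the sublattice spanned by the simple coroots $\alpha_1^\vee,\dots,\alpha_r^\vee$. Then $Q\subset Q_0+(\sigma-1)Y$ and $(\varphi-\sigma)Y\subset Q_0$, so
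\[
Q+(\sigma-1)Y=Q_0+(\varphi-1)Y .
\]
The set $A\cap\X$ is a coset $e+Y$, and it is stable under $\tau$. The class of $\tau e-e\in Y$ in $\pi_1(G)_\sigma$ is that of $\dd(e,\tau e)$, which is $\kappa_G(b)$. Hence $\mu-(\tau e-e)\in Q_0+(\varphi-1)Y$.

For integers $k_j$, replace each $H_j$ by the wall $H_j+\frac12k_j\alpha_j^\vee$. This composes $\tau|_A$ with the translation by $\sum_jk_j\,s_1\cdots s_{j-1}\alpha_j^\vee$, which is an arbitrary element of $Q_0$. We may thus choose the walls so that $\mu-(\tau e-e)=(\varphi-1)\chi$ with $\chi\in Y$. The point $x=e+\chi$ lies in $\X$, and $\tau x-x=\mu$. Carry out the construction above with these walls, and write $x=o+a$. Then $\varphi a-a=\mu-\nu$ and $f(a)=g^{-1}x\in\X$.
\end{proof}

\begin{lem}\label{lem:lower}
Let $\varphi$ and $f$ be as in Lemma~\ref{lem:chart}. Let $a\in V$ be such that $\mu_a=\nu+\varphi a-a$ is admissible. Then
\[
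\Hdg(f(a))=\mu_a\qquad\text{and}\qquad d_N(f(a),\T(\mu'))\ge\rho_{N,\varphi}(\mu_a-\mu').
\]
\end{lem}

\begin{proof}
The first assertion is immediate from Lemma~\ref{lem:chart}. The admissible vectors form a closed convex subset of $\nu+V_1$, with $\nu+\sum_{\alpha\in\Delta}\omega_\alpha$ as an interior point. The map $a\mapsto\mu_a$ is an affine surjection from $V$ onto $\nu+V_1$. So the set $\Omega$ of those $a$ for which $\mu_a$ is admissible is the closure of its interior. Both sides of the inequality are continuous in $a$. We may therefore assume that $a$ is interior to $\Omega$ and that $x=f(a)$ lies in an open alcove. The apartment $f(V)$ is then a neighbourhood of $x$ in the building.

Let $y\in\T(\mu')$ and let $c:[0,1]\to\I(G,L)$ be the geodesic from $x$ to $y$. For small $t>0$ we have $c(t)=f(a+t\lambda)$, with $a+t\lambda\in\Omega$ and $\lambda^+=\dd(x,y)$. By \eqref{eq:conv},
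\[
\mu_a+t(\varphi\lambda-\lambda)=\Hdg(c(t))\le(1-t)\mu_a+t\mu' .
\]
Thus $\lambda-\varphi\lambda\ge\mu_a-\mu'$, and $d_N(x,y)=N(\lambda)\ge\rho_{N,\varphi}(\mu_a-\mu')$.
\end{proof}

Choose $\varphi\in\Cox$ with $\rho_{N,\varphi}(\mu-\mu')=\rho_N(\mu-\mu')$. By Lemma~\ref{lem:cox} there is an $a$ with $\mu_a=\mu$. By Lemma~\ref{lem:lower} and (1), the point $x=f(a)$ has Hodge vector $\mu$ and satisfies $d_N(x,\T(\mu'))=\rho_N(\mu-\mu')$. This proves (2), whose last formula is the case $\mu'=\nu$. Under the hypotheses of (3), Lemma~\ref{lem:chart} allows us to take $x\in\X$, that is, $x\in X_\mu(b)$.
\end{proof}

\subsection{The optimal estimate}

We return to the Euclidean distance. If $V_1=0$, then $\Min(\F)$ is the whole building. Suppose that $V_1\ne0$, and let $h$ be as in \ref{sub:h}.

\begin{cor}\label{cor:sharp}
Let $\F$ be an automorphism of type $\sigma$ of a complete Euclidean building. For every point $x$,
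\begin{gather*}
\|\Hdg(x)-\nu\|\ge2\sin(\pi/h)\,d(x,\Min(\F)),\\
d(x,\F x)^2\ge\min(\F)^2+4\sin^2(\pi/h)\,d(x,\Min(\F))^2 .
\end{gather*}
For $\F=\F_b$ the constant cannot be increased in either inequality, whatever the group $G$ and the element $b$.
\end{cor}

\begin{proof}
Put $\mu=\Hdg(x)$. The first inequality follows from Theorem~\ref{thm:main}(1), with $\mu'=\nu$, and Proposition~\ref{prop:eucl}(1). The second follows from the first, because
\[
\|\mu\|^2-\|\nu\|^2-\|\mu-\nu\|^2=2(\nu,\mu^\diamond-\nu)\ge0 .
\]
Now let $\F=\F_b$, and let $\gamma\in C\cap V_1$ be a non-zero vector giving equality in Proposition~\ref{prop:eucl}(1). For $t>0$, the vector $\nu+t\gamma$ is admissible by \eqref{eq:diamond}. By Theorem~\ref{thm:main}(2), it is the Hodge vector of a point $x_t$ with $2\sin(\pi/h)\,d(x_t,\Min(\F))=t\|\gamma\|$. The first inequality is an equality at $x_t$. Moreover $d(x_t,\F x_t)/d(x_t,\Min(\F))$ tends to $2\sin(\pi/h)$ as $t\to\infty$.
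\end{proof}

The same points show that $2\sin(\pi/h)$ is the best constant $\kappa$ in the weaker estimate $d(x,\F_bx)\ge\kappa\,d(x,\Min(\F_b))$ of \cite{CN}. In the setting of \cite{RC}, the building has no Euclidean factor and $W$ is the Weyl group of its thick spherical building at infinity. Every isometry is then an automorphism, whose type is one of the finitely many symmetries of $C$ \cite[\S4]{Pa}. So \eqref{eq:RC} holds for all isometries, with an explicit constant that depends only on $W$.

\section{Example: $\GL_n$}

Let $G=\GL_n$ with $n\ge2$. The building is the space of norms on $L^n$, and $\X$ is the set of lattices. Here $V=\R^n$ with its standard basis $(e_i)$ and scalar product, $W$ is the symmetric group, $\sigma=1$ and $h=n$. Let $\nu_1\ge\dots\ge\nu_n$ be the slopes of the isocrystal. Let $\mu_1\ge\dots\ge\mu_n$ be integers with $\mu\ge\nu$, and let
\[
m_i=(\mu_1-\nu_1)+\dots+(\mu_i-\nu_i)\ge0\qquad(1\le i\le n-1).
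\]
These numbers are the gaps between the Newton and Hodge polygons at the integer abscissae.

Let $R$ be the largest Euclidean distance from a lattice with Hodge slopes $\mu$ to the skeleton. Apply Theorem~\ref{thm:main}(3) and Proposition~\ref{prop:eucl}(2), and put $t_i=(-1)^i\lambda_i$. We obtain
\[
R^2=\min\bigl\{t_1^2+\dots+t_n^2:\ t_i+t_{i+1}\ge m_i\text{ for }1\le i\le n-1\bigr\}.
\]
By Lagrange multipliers, a vector $t$ satisfying the constraints is the minimizer as soon as $t_i=z_{i-1}+z_i$ for numbers $z_i\ge0$ such that $z_0=z_n=0$ and $z_i=0$ whenever the $i$-th constraint is strict. For $n=2$ this gives $R^2=m_1^2/2$. For $n=3$ it gives
\[
R^2=\begin{cases}\frac23\,(m_1^2-m_1m_2+m_2^2)&\text{if }\frac12m_1\le m_2\le2m_1,\\[2pt]
\frac12\max(m_1,m_2)^2&\text{otherwise.}\end{cases}
\]

For supersingular Dieudonn\'e modules of height $n=2g$ we have $m_i=\frac12\min(i,n-i)$. Take $t_{n+1-i}=t_i$ and
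\[
(t_g,t_{g-1},\dots,t_1)=\tfrac14\,(g,\ g-2,\ g-2,\ g-4,\ g-4,\ \dots).
\]
All the constraints are equalities. The multipliers, given by $z_i=t_i-z_{i-1}$ and $z_{n-i}=z_i$ for $i\le g$, are non-negative because $0\le t_1\le\dots\le t_g$. Hence
\[
R^2=\frac18\sum_{k=0}^{g-1}(g-2k)^2=\frac{g(g^2+2)}{24}.
\]

\begin{rmk}
For the sup norm, the radius is $m/2$ with $m=\max_im_i$. Indeed, let $\varphi\in\Cox$. By Lemma~\ref{lem:cox}, each coordinate of $\lambda-\varphi\lambda$ in the basis $(e_i-e_{i+1})$ is a difference of two coordinates of $\lambda$. So $\lambda-\varphi\lambda\ge\mu-\nu$ forces $\|\lambda\|_\infty\ge m/2$. Conversely, $\varphi$ is an $n$-cycle, so $\varphi^ke_1=e_n$ for some $0<k<n$. The vector
\[
\lambda=m\,(e_1+\varphi e_1+\dots+\varphi^{k-1}e_1)-\tfrac m2\,(1,\dots,1)
\]
has sup norm $m/2$ and satisfies $\lambda-\varphi\lambda=m(e_1-e_n)\ge\mu-\nu$. For Dieudonn\'e modules, the balls of the norms in the skeleton are the minimal modules of Oort \cite{CN}, and $\lfloor m\rfloor$ is the optimal bound of \cite{LNV} for the exponent of an isogeny to a minimal module. That bound is the lattice counterpart of this special case of Theorem~\ref{thm:main}.
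\end{rmk}

\end{document}
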